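# The Exact Complexity of Mean-Variance Optimization in Graphs and Markov Decision Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trading expectation against variance is the classical way to account for risk, yet the complexity of two basic sequential versions has remained open. A path minimizing mean plus standard deviation can be found in time $n^{O(\log n)}$, and no polynomial algorithm or hardness result was known. For Markov decision processes (MDPs) with mean payoff, the known results were NP and PSPACE upper bounds.

We settle both problems. First, under the exponential time hypothesis, risk-averse shortest paths cannot be computed in time $n^{o(\log n)}$, even in planar graphs. The known algorithm is thus optimal up to the constant in the exponent. Second, the mean-variance problem for MDPs is NP-complete for global, local and hybrid variance. We also approximate local variance in time proportional to $\varepsilon^{-1/2}$, and show that this exponent is optimal under the strong exponential time hypothesis. The proofs view risk as a non-convex function on a Pareto frontier.

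## I. Introduction

*Mean-Variance Decision Making.* A cautious decision-maker accepts a worse average in return for less variability. Such preferences do not decompose over the steps of a plan.

**Example I.1 (Two routes).** A motorway takes 40 minutes on average, with standard deviation 12. A country road takes 45, with standard deviation 3. A driver minimizing mean plus standard deviation takes the country road, as $48<52$. Now append to both routes an independent leg with mean 60 and standard deviation 16. The motorway scores $100+\sqrt{400}=120$ and the country road $105+\sqrt{265}>121$. The preference reverses, so the usual dynamic programming fails. △

*Risk in Graphs.* With independent Gaussian travel times, this criterion is closely tied to maximizing the probability of arriving on time, an objective going back to Frank [1]. Nikolova, Kelner, Brand and Mitzenmacher [2] gave an exact $n^{O(\log n)}$ algorithm in 2006, and approximation schemes followed [3]. Whether an exact polynomial algorithm exists has, to our knowledge, stayed open.

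*Risk in MDPs.* Long-run mean-variance trade-offs have been studied since the 1980s [4], [5]. Brázdil, Chatterjee, Forejt and Kučera [6] distinguish global, local and hybrid variance. They place the decision problem in PSPACE for the first and in NP for the other two. They ask for the exact complexities, and whether local variance can be approximated in polynomial time.

*Our contribution.*

- Under the exponential time hypothesis (ETH), the two path problems have no $n^{o(\log n)}$ algorithm (Thm. IV.1). This matches [2]. NP-hardness is not to be expected, since it would put NP in quasi-polynomial time.
- All three MDP problems are NP-complete. Hardness needs only the rewards $-1,0,1$ and no constraint on the mean (Thm. IV.4).
- With rewards bounded by $R$, local variance can be approximated within $\varepsilon$ in time $(1+R/\sqrt\varepsilon)\cdot\mathrm{poly}$. The exponent of $\varepsilon$ is optimal under the strong exponential time hypothesis (SETH) (Thm. IV.5).

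*Technical contributions.* We start from an idea that Brihaye, Chatterjee, Mohr and Weininger [7] use for cumulative prospect theory. A strategy matters only through its *prospect*, the distribution of outcomes it induces. The prospects of an MDP form the Pareto frontier of a multi-objective reachability query, and risk is a non-convex function on that frontier.

They derive algorithms from this view, and our upper bounds follow the same plan. We also use it in reverse. Variance is the height of the point (first moment, second moment) above a parabola. We therefore build a frontier that touches the parabola exactly at the satisfying assignments of a formula. Choice implements disjunction. Averaging implements conjunction, because mixing different means adds variance.

### Related Work

*Variance of accumulated rewards.* Hardness is known when rewards are summed along a run [8], [9]. There a small MDP can generate exponentially many outcomes, or infinitely many. Our MDPs have three.

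*Size of frontiers.* Parametric shortest paths have at most $n^{O(\log n)}$ breakpoints [10]. This is tight [11], [12], also in planar graphs [13], and the lower bound transfers to MDPs [14]. These results limit algorithms that enumerate the frontier, but they do not exclude finding its best point in another way.

Our graph gadget borrows its three-copy recursion and its encoding of digits as port differences from [11]–[13], and the planar drawing of its links from [13]. The new ingredients are the exact contact with one parabola, the gap for all other paths, and the resulting Boolean operations.

*Non-convex optimization.* Over general polytopes, quadratic programming with one negative eigenvalue is NP-hard [15], as is minimizing a product of two linear functions [16]. Disser and Skutella [17] encode NP-hard problems in parametric flows. These reductions use arbitrary inequalities or large capacities, which paths and MDPs do not provide.

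## II. Preliminaries

### A. Moments and Excess

The *excess* of a pair $(A,B)\in\mathbb R^2$ is $\Delta=B-A^2$. For the first two moments of a prospect, this is its variance. If $(A,B)=\sum_jp_j(A_j,B_j)$ is a convex combination, expanding the squares gives the law of total variance:

$$\Delta=\sum_jp_j\Delta_j+\sum_{j<j'}p_jp_{j'}(A_j-A_{j'})^2. \tag{1}$$

### B. Graphs and MDPs

A *stochastic graph* has $n$ vertices, a source and a sink. Each edge $e$ has an independent length with rational mean $\mu_e>0$ and variance $\tau_e>0$. For a source-sink path $P$, the sums along $P$ are $\mu(P)$ and $\tau(P)$.

An *MDP* has finitely many states, one of them initial. Each action $\alpha$ belongs to one state, and has a rational successor distribution $\delta(\alpha)$ and a rational reward $r(\alpha)$. Strategies may use memory and randomization. For a run with rewards $r_1,r_2,\dots$, put

$$\mathsf{mp}=\limsup_N\frac1N\sum_{i\le N}r_i,\qquad \mathsf{dev}(x)=\limsup_N\frac1N\sum_{i\le N}(r_i-x)^2 .$$

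Let $\mathsf{lv}=\mathsf{dev}(\mathsf{mp})$ and $\mathsf{hv}=\mathsf{dev}(\mathbb E[\mathsf{mp}])$. Following [6], the *global*, *local* and *hybrid variance* of a strategy are $\mathrm{Var}[\mathsf{mp}]$, $\mathbb E[\mathsf{lv}]$ and $\mathbb E[\mathsf{hv}]$.

### C. Problem Statements

Numbers are written in binary, and $\lambda>0$ is a fixed rational.

> **Mean-risk path.** Given a stochastic graph and $T$, decide whether some path has $\mu(P)+\lambda\sqrt{\tau(P)}\le T$.
>
> **Reliable path.** Given a stochastic graph with Gaussian lengths and $T>\min_P\mu(P)$, find a path maximizing the probability that its length is at most $T$.
>
> **Mean-variance problem** (global, local or hybrid). Given an MDP and $u,v$, decide whether some strategy has $\mathbb E[\mathsf{mp}]\le u$ and variance at most $v$.

Both path problems have an optimum at a vertex of the lower-left convex hull of the points $(\mu(P),\tau(P))$. Enumerating these vertices takes time $n^{O(\log n)}\cdot\mathrm{poly}$ [2], [10]. Throughout, $\mathrm{poly}$ is a polynomial in the input length.

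ETH implies that 3-SAT on $\nu$ variables has no $2^{o(\nu)}$ algorithm. SETH says that no $\zeta>0$ allows time $O(2^{(1-\zeta)\nu})$ for $k$-SAT for every $k$ [18].

### D. Facts on End Components

An *end component* is a strongly connected sub-MDP whose actions never leave it. For a maximal one (MEC) $C$, let $F_C$ be the polytope of distributions $f$ on its actions with

$$\sum_{\alpha\text{ at }s}f_\alpha=\sum_\alpha f_\alpha\,\delta(\alpha)(s)\quad\text{for all states }s\text{ of }C.$$

Write $\bar r(f)$ and $V(f)$ for the mean and variance of the reward under $f$. We use three standard facts.

**(F1)** Under every strategy, almost every run *settles* in a MEC $C$, meaning that it eventually uses only actions of $C$ [19]. By the strong law for martingales with bounded increments, almost surely all accumulation points of its action frequencies lie in $F_C$. Take a subsequence on which the frequencies converge and the average reward tends to $\mathsf{mp}$. This gives $f\in F_C$ with
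$$\bar r(f)=\mathsf{mp},\qquad V(f)\le\mathsf{lv},\qquad V(f)\le\mathsf{hv}.$$

**(F2)** For each $f\in F_C$ and each starting state in $C$, some strategy stays in $C$ and makes the action frequencies converge to $f$ almost surely [20], [21].

**(F3)** The vectors $(\Pr[\text{settle in }C])_C$ form a polytope $Y$, which is the projection of a linear program constructible in polynomial time. For each $y\in Y$, some strategy *commits* to each $C$ with probability $y_C$, at a finite time and while inside $C$. It may then continue with any strategy in $C$ [20].

In the language of [7], $Y$ is the frontier of prospects of the MEC quotient, with one outcome per MEC.

## III. Mathematical Characterization

This section shows that the points where a frontier touches the parabola $B=A^2$ can be prescribed by a formula.

### A. Selecting Sets of Numbers

A *system* is one of the following objects.

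- An acyclic graph with a source, a sink and two rational weights $a,b$ on each edge. Its *solutions* are the source-sink paths, and $A,B$ are their total weights.
- An acyclic MDP ending in a sink, with weights $a,b$ on each action. Its *solutions* are the deterministic, possibly history-dependent strategies, and $A,B$ are their expected total weights.

Weights may be negative. Unspecified weights are zero.

**Definition III.1.** A system *selects* $Z\subseteq\mathbb Q$ *with gap* $\gamma>0$ if

1. for every $z\in Z$, some solution has $A=z$ and $\Delta=0$, and
2. every solution either has $\Delta=0$ and $A\in Z$, or has $\Delta\ge\gamma$.

The minimal excess is then $0$ if $Z\neq\emptyset$, and at least $\gamma$ otherwise.

We combine disjoint systems in two ways. The *choice* between graphs identifies their sources and identifies their sinks. For MDPs, it adds an initial state with one action per system. The *average* of $c$ graphs divides all weights by $c$ and concatenates the graphs. For MDPs, it adds an initial action that enters one of the $c$ systems uniformly at random.

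**Lemma III.2 (Boolean combinations).** Suppose systems $S_{j,t}$, for $1\le j\le c$, select sets $Z_{j,t}\subseteq\mathbb Z$ with gap $\gamma\le1$. The average over $j$ of the choices over $t$ selects $\bigcap_j\bigcup_tZ_{j,t}$ with gap $\gamma/c^2$.

*Proof.* A solution of a choice is a solution of one of its parts, so a choice selects the union. A solution of the average consists of one solution for each $j$, and (1) applies with $p_j=1/c$. All terms of (1) are non-negative.

If some $\Delta_j\ne0$, then $\Delta\ge\gamma/c$. Otherwise each $A_j$ is an integer in the $j$-th union. If two of them differ, then $\Delta\ge1/c^2$. If all agree, then $\Delta=0$ and $A$ lies in the intersection. Every element of the intersection arises in this way. ∎

We apply the lemma to sets defined digit by digit. Fix integers $m\ge1$ and $\beta\ge q\ge2$, and put $w_k=\beta^{m-k}$. For non-empty $D_1,\dots,D_m\subseteq\{0,\dots,q-1\}$, let

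$$Z_0=\{0\},\qquad Z_k=\{z+dw_k: z\in Z_{k-1},\ d\in D_k\}.$$

Distinct elements of $Z_k$ differ by at least $w_k$. We call $Z_m$ a *box*.

**Example III.3 (Formulas).** Let $\varphi$ be a CNF formula with $\nu$ variables and $c$ clauses. Take $q$ a power of two with $m\log_2q\ge\nu$. Store an assignment in the bits of digits $d_1,\dots,d_m$, and identify it with $\sum_kd_kw_k$. A literal restricts one digit, so its satisfying assignments form a box. The satisfying assignments of $\varphi$ are therefore an intersection of $c$ unions of boxes. △

### B. Selecting a Box in an MDP

**Lemma III.4.** For $\beta=16q$, every box is selected with gap $1$ by an MDP with $O(mq)$ actions, constructible in time polynomial in $m$ and $q$. Every run takes exactly $m+1$ actions, and $|a|\le\beta^m$, $|b|\le\beta^{2m}$.

*Proof.* Put $\rho_k=w_k/8$. The states are the sink and the pairs $(k,\eta)$ with $0\le k\le m$ and $\eta\in\{-1,0,1\}$. The initial state is $(m,0)$. State $(0,\eta)$ has one action, which leads to the sink with $a=\eta\rho_0$ and $b=a^2$.

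For $k\ge1$, write $\rho=\rho_{k-1}=2qw_k$. State $(k,\eta)$ has one action for each $d\in D_k$. Put
$$t=dw_k+\eta\rho_k,\qquad p^\pm=\tfrac12(1\pm t/\rho).$$
The action moves to $(k-1,\pm1)$ with probability $p^\pm$, and has $a=0$ and $b=-4p^+p^-\rho^2$. Since $|t|\le\rho/2$, we have $p^\pm\in[\frac14,\frac34]$ and $p^+p^-\in[\frac3{16},\frac14]$.

We show by induction that, started in $(k,\eta)$, the MDP selects $Z_k+\eta\rho_k$ with gap $w_k^2$. This is clear for $k=0$. For $k\ge1$, a solution consists of a digit $d$ and solutions from the two successors. By (1),

$$\Delta=p^+\Delta^++p^-\Delta^-+p^+p^-\big[(A^+-A^-)^2-4\rho^2\big].$$

If $\Delta^+$ or $\Delta^-$ is non-zero, it is at least $w_{k-1}^2=64\rho^2$. Then $\Delta\ge16\rho^2-\rho^2\ge w_k^2$.

Otherwise $A^\pm=z^\pm\pm\rho$ with $z^\pm\in Z_{k-1}$. If $z^+\ne z^-$, then $|A^+-A^-|\ge8\rho-2\rho$, so $\Delta\ge\frac3{16}\cdot32\rho^2\ge w_k^2$.

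If $z^+=z^-=z$, then $\Delta=0$ and $A=z+t=(z+dw_k)+\eta\rho_k$. By induction, every pair $z\in Z_{k-1}$, $d\in D_k$ can be obtained. ∎

### C. Selecting a Box in a Planar Graph

An MDP can share states between its random branches. A path must traverse everything that is averaged, so each digit will triple the size of the graph. We compensate by using large digits.

Let $W=mq$. Each piece is drawn in a rectangle, with *inputs* $0,\dots,W$ on the left, *outputs* $0,\dots,W$ on the right, and edges directed rightwards. Inputs and outputs are called *ports*.

**Lemma III.5 (Links).** Let $\theta'<0<\theta''$ be integers, let $\kappa=-\theta'\theta''/8$, and let $D\subseteq\{0,\dots,q-1\}$. There is a planar piece of size $O(W^2q^2)$ in which every path from input $i$ to output $h$ has
$$A=0,\qquad B=-\tfrac18(\theta'i-\theta''h)^2+e .$$
The path is either *straight*, with $e=0$ and $h-i\in D$, or has $e\ge\kappa/(2q^2)$. A straight path exists whenever $h-i\in D$.

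*Proof.* Draw a segment from $(0,i)$ to $(1,h)$ whenever $h-i\in D$, and make every crossing a vertex. All abscissae of vertices are fractions with denominator at most $q$. Hence every edge has horizontal length at least $1/q^2$.

Give an edge of horizontal length $t$ and slope $d$ the weight $b=\kappa td^2$. Along a path we have $\sum t=1$ and $\sum td=h-i$. Its weight is therefore
$$\kappa(h-i)^2+e,\qquad e=\kappa\sum t\,\big(d-(h-i)\big)^2.$$
If all slopes agree, the path is one of the segments and $e=0$. Otherwise two edges with different integer slopes contribute at least $\kappa/(2q^2)$ to $e$.

Finally, subtract $(\theta'^2/8+\kappa)i^2$ from each edge leaving input $i$, and $(\theta''^2/8+\kappa)h^2$ from each edge entering output $h$. This turns $\kappa(h-i)^2$ into $-\frac18(\theta'i-\theta''h)^2$. ∎

**Lemma III.6.** For $\beta=32qW$, every box is selected with gap $1/(16q^2)$ by a planar graph with source and sink on the outer face. It can be constructed in time $3^m(mq)^{O(1)}$, and its weights have $O(m\log\beta)$ bits.

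*Proof.* Put $\gamma_k=w_k^2/(16q^2)$. For each integer $\theta$ with $|\theta|\le w_k/2$ we construct a piece $G_k(\theta)$. Call a path from input $i$ to output $j$ *exact* if
$$i=j,\qquad \Delta=0,\qquad A\in Z_k+\theta i.$$
We maintain two properties.

- **(a)** Every input-output path is exact or has $\Delta\ge\gamma_k$.
- **(b)** For all $z\in Z_k$ and $i\le W-kq$, some exact path from $i$ has $A=z+\theta i$.

The piece $G_0(\theta)$ joins input $i$ to output $i$ by an edge with $a=\theta i$ and $b=a^2$. Both properties hold.

*Construction for $k\ge1$.* Write $w=w_k$, $\theta'=2(\theta-w)$ and $\theta''=2w$. Then $-3w\le\theta'\le-w$, so both values are admissible at level $k-1$, and $\kappa\ge w^2/4$. Concatenate five pieces:

$$\tfrac14G_{k-1}(\theta'),\quad\text{link},\quad\tfrac12G_{k-1}(\theta''),\quad\text{mirrored link},\quad\tfrac14G_{k-1}(\theta').$$

The factors scale both weights. The link is that of Lem. III.5 for $D_k$. The mirrored link is its reflection, with edges reversed.

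*Proof of (a).* Let a path cross the three copies from $i$ to $i'$, from $h$ to $h'$, and from $j'$ to $j$. Let $A_s,\Delta_s$, for $s=1,2,3$, be the unscaled values of these subpaths. Let $e,e'$ be the error terms of the links. By (1),

$$\begin{aligned}\Delta={}&\tfrac14\Delta_1+\tfrac12\Delta_2+\tfrac14\Delta_3+\tfrac1{16}(A_1-A_3)^2+e+e'\\&+\tfrac18\big[(A_1-A_2)^2-(\theta'i'-\theta''h)^2\big]\\&+\tfrac18\big[(A_3-A_2)^2-(\theta'j'-\theta''h')^2\big].\end{aligned}$$

All terms in the first line are non-negative. With $M=5wW$, each subtracted square is at most $M^2$.

**Case 1: some subpath is not exact.** Since $\gamma_{k-1}=64w^2W^2$,
$$\Delta\ge\tfrac14(\gamma_{k-1}-M^2)=\tfrac{39}4w^2W^2\ge\gamma_k.$$

In the remaining cases $i'=i$, $h'=h$ and $j'=j$, and there are $z_1,z_2,z_3\in Z_{k-1}$ with
$$A_1=z_1+\theta'i,\qquad A_2=z_2+\theta''h,\qquad A_3=z_3+\theta'j .$$

**Case 2: the $z_s$ are not all equal.** If $z_1=z_2$, the first bracket vanishes. Otherwise $|A_1-A_2|\ge\beta w-M\ge2M$, and the bracket is at least $3M^2$. The same holds for $z_3$ and the second bracket. Hence $\Delta\ge\frac38M^2\ge\gamma_k$.

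**Case 3: $z_1=z_2=z_3=z$.** Now $\Delta=\theta'^2(i-j)^2/16+e+e'$. If $i\ne j$, this is at least $w^2/16\ge\gamma_k$. If a link is not crossed straight, it is at least $w^2/(8q^2)\ge\gamma_k$. Otherwise $\Delta=0$, $h-i\in D_k$, and
$$A=z+\tfrac12\theta'i+\tfrac12\theta''h=z+(h-i)w+\theta i.$$
So the path is exact.

*Proof of (b).* Given $z\in Z_{k-1}$, $d\in D_k$ and $i\le W-kq$, set $h=i+d\le W-(k-1)q$. By induction, the three copies have exact paths for $z$ at ports $i,h,i$. Join them by straight paths and apply Case 3.

The required graph is $G_m(0)$, with input $0$ as source and output $0$ as sink. It consists of $O(3^m)$ base pieces and links. Every parameter $\theta$ is an integer of absolute value at most $\beta^m$, and every weight is scaled at most $m$ times. This gives the bit bound. ∎

*Key point.* By Lem. III.2 and Ex. III.3, a formula is satisfiable exactly if the minimal excess of the associated system is zero. The MDP has polynomial size. The graph has size $2^{O(\sqrt\nu)}$ for a 3-CNF formula when $m$ and $\log_2q$ are both about $\sqrt\nu$.

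## IV. Algorithms and Computational Complexity

### A. Complexity for Graphs

**Theorem IV.1 (Graph complexity).** Under ETH, neither the mean-risk path problem nor the reliable path problem can be solved in time $n^{o(\log n)}\cdot\mathrm{poly}$, even if all numbers have $O(\log^2n)$ bits. If $\mathrm{FPT}\ne\mathrm W[1]$, neither can be solved in polynomial time. Both statements hold for planar acyclic graphs and for planar undirected graphs.

*Proof.* Given a 3-CNF formula with $\nu$ variables and $c=O(\nu^3)$ clauses, take $m=\lceil\sqrt\nu\rceil$ and $q=2^m$. Lems. III.2 and III.6 give a graph that selects its satisfying assignments. Series and parallel composition preserve the property of being planar with both terminals on one face, so the graph is planar. Delete the vertices that lie on no source-sink path. The number of remaining vertices satisfies $3^m\le n\le2^{O(m)}$, and the weights have $O(m^2)$ bits.

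*From excess to risk.* Number the vertices $0,\dots,n-1$ in topological order. For an edge $e$ from $x$ to $y$, put $\ell_e=(y-x)/(n-1)$. Then $\ell_e\ge1/n$, and these numbers sum to $1$ along each source-sink path. Let $U\ge1$ be the least integer bounding all $|a_e|$ and $|b_e|$. Set $L=4n^2U$ and

$$\mu_e=L\ell_e+a_e,\qquad \lambda^2\tau_e=L^2\ell_e-2La_e+b_e,\qquad T=2L.$$

All means and variances are positive. Every path satisfies $T-\mu(P)=L-A>0$ and

$$\lambda^2\tau(P)=L^2-2LA+B=(T-\mu(P))^2+\Delta .$$

Hence $\mu(P)+\lambda\sqrt{\tau(P)}\le T$ if and only if $\Delta\le0$. Such a path exists exactly if the formula is satisfiable.

With Gaussian lengths, the on-time probability increases with $(T-\mu(P))/\sqrt{\tau(P)}$. So a most reliable path satisfies the same inequality whenever any path does. An $n^{o(\log n)}\cdot\mathrm{poly}$ algorithm for either problem thus decides 3-SAT in time $2^{o(\nu)}$.

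*Undirected graphs.* Forget the directions. A simple path that uses an edge backwards has $\sum\ell_e\ge1+2/n$. Consequently
$$\mu(P)\ge L+8nU-nU>L,\qquad\lambda^2\tau(P)\ge L^2+8nUL-3nUL>L^2.$$
Such a path violates the inequality, so the answer is unchanged.

*The weaker hypothesis.* Consider multicoloured clique with $m$ colour classes of size $q$, which is W[1]-hard in the parameter $m$ [22]. Let digit $d_k$ name a vertex of colour $k$. An edge fixes two digits and so defines a box. The cliques are the intersection, over pairs of colours, of the unions of these boxes. We may assume that no union is empty. The same reduction takes time $3^m(mq)^{O(1)}$, so a polynomial algorithm would make this problem fixed-parameter tractable. ∎

### B. Complexity for MDPs

An MDP system is *layered with horizon $H$* if its states lie in layers $1,\dots,H+1$, every action advances one layer, and the first and last layers contain only the initial state and the sink. We turn its frontier into a frontier of prospects over three outcomes.

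**Lemma IV.2 (Three outcomes).** Let a layered system have horizon $H$, weights $|a|\le U$ and $|b|\le U^2$, and minimal excess $\Delta^*$. Put $L=4HU$. In polynomial time one can construct two MDPs with rewards in $\{-1,0,1\}$:

- $\mathcal M_{\rm stop}$, acyclic apart from three absorbing states, whose minimal global variance is $\frac12+\Delta^*/L^2$;
- $\mathcal M_{\rm cyc}$, which is unichain (every memoryless strategy has one recurrent class), whose minimal local and hybrid variances are both $\frac12+\Delta^*/L^2$.

*Proof.* For an action $\alpha$, put
$$x_\alpha=Ha(\alpha)/L,\qquad y_\alpha=\tfrac12+Hb(\alpha)/L^2.$$
Then $|x_\alpha|\le\frac14\le y_\alpha\le\frac34$. So $\pi_\alpha(\pm1)=(y_\alpha\pm x_\alpha)/2$ and $\pi_\alpha(0)=1-y_\alpha$ define a prospect with first two moments $x_\alpha,y_\alpha$.

To a strategy of the system, playing $\alpha_1,\dots,\alpha_H$, associate the prospect $p=\frac1H\mathbb E[\sum_j\pi_{\alpha_j}]$. Its moments are $A/L$ and $\frac12+B/L^2$, so

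$$\mathrm{Var}(p)=\tfrac12+\Delta/L^2. \tag{2}$$

On a finite horizon, a randomized strategy is a mixture of deterministic ones. By (1), it also has $\Delta\ge\Delta^*$.

*The stopping MDP.* After an action $\alpha$ in layer $j$, stop with probability $1/(H-j+1)$ and otherwise continue. On stopping, draw $o$ from $\pi_\alpha$ and enter an absorbing state with reward $o$. All other rewards are zero. The stopping layer is uniform and independent of the simulated run. Hence $\mathsf{mp}$ has law $p$, and (2) proves the claim.

*The cyclic MDP.* Identify the sink with the initial state $s_0$, and use states $(s,o)$ with $o\in\{-1,0,1\}$. At $(s,o)$, each action $\alpha$ of $s$ has reward $o$ and leads to $(s',o')$ with probability $\delta(\alpha)(s')\,\pi_\alpha(o')$. Since $\pi_\alpha(0)\ge\frac14$, the state $(s_0,0)$ is reachable from everywhere under every strategy. So the MDP is unichain.

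Let $f\in F_C$ for a MEC $C$, and let $g_\alpha$ be the total frequency of the three copies of $\alpha$. By flow conservation, each layer has frequency $1/H$, and $Hg$ satisfies the flow equations of the system with one unit entering at $s_0$. Thus $Hg$ lists the expected action counts of the memoryless strategy that plays proportionally to $g$.

Flow conservation also shows that reward $o$ has frequency $\sum_\alpha g_\alpha\pi_\alpha(o)$. This is $p(o)$ for that strategy. Hence $V(f)\ge\frac12+\Delta^*/L^2$, and (F1) gives the lower bound for both variances.

Conversely, play a solution of excess $\Delta^*$ in every round of $H$ steps. By the law of large numbers, the reward frequencies converge to its prospect $p$. So $\mathsf{lv}=\mathsf{hv}=\mathrm{Var}(p)$ almost surely. ∎

The next lemma lowers the PSPACE bound of [6]. Its first step, clipping to a common value, is taken from that paper.

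**Lemma IV.3.** The global mean-variance problem is in NP.

*Proof.* Let $I_C=\{\bar r(f):f\in F_C\}$, an interval computable by linear programming. Let $c_C(z)$ be the point of $I_C$ nearest to $z$. By (F2) and (F3), for all $y\in Y$ and $z\in\mathbb R$, some strategy induces the prospect that gives outcome $c_C(z)$ with probability $y_C$.

Take a strategy meeting the thresholds, with settling probabilities $y$. By (F1), $\mathsf{mp}\in I_C$ on almost all runs settling in $C$. By the intermediate value theorem, some $z$ satisfies $\sum_Cy_Cc_C(z)=\mathbb E[\mathsf{mp}]$. Replacing $\mathsf{mp}$ by $c_C(z)$ preserves the mean and never increases the distance to $z$. Since $\mathrm{Var}[X]=\mathbb E[(X-z)^2]-(\mathbb E[X]-z)^2$, the variance does not increase.

Fix this $z$. The first two moments are linear in $y$, so they map $Y$ onto a polygon. Lower the second moment until the boundary is reached. This keeps the mean and does not increase the variance. The resulting point is the image of $ty'+(1-t)y''$ for two vertices $y',y''$ of $Y$ and some $t\in[0,1]$.

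The certificate is the pair $y',y''$, which has polynomial bit size. The verifier checks membership in $Y$ and decides whether suitable $z$ and $t$ exist. The endpoints of the intervals $I_C$ cut $\mathbb R$ into linearly many pieces, on each of which every $c_C$ is affine. On one piece, the question is an existential sentence over the reals with two variables and bounded degree. Such sentences are decidable in polynomial time [23]. ∎

**Theorem IV.4 (MDP complexity).** The global, local and hybrid mean-variance problems are NP-complete. They are hard already for rewards in $\{-1,0,1\}$, $u=1$ and $v=\frac12$.

*Proof.* Membership is Lem. IV.3 for global variance, and is proved in [6] for the other two.

Given a formula with $\nu$ variables and $c$ clauses, take $q=2$ and $m=\nu$. Lems. III.2 and III.4 give a layered system of polynomial size, with $H=m+3$ and $U=\beta^m$. Its minimal excess is $0$ if the formula is satisfiable, and at least $1/c^2$ otherwise. By Lem. IV.2, the minimal variance is, respectively,
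$$\tfrac12\qquad\text{or at least}\qquad\tfrac12+(cL)^{-2}. \tag{3}$$
The constraint $\mathbb E[\mathsf{mp}]\le1$ always holds. ∎

### C. Approximation for MDPs

An *$\varepsilon$-approximation* must accept if the thresholds $(u,v)$ are achievable, and reject if $(u,v+\varepsilon)$ are not. Let $R=\max_\alpha|r(\alpha)|$. For global and hybrid variance, [6] gives approximations in time polynomial in the input, $R$ and $1/\varepsilon$. For local variance, different runs may be centred at different means. We handle this by letting the strategy choose a centre from a grid when it commits to a MEC.

> **Algorithm 1: Local variance**
>
> 1. Choose a power of two $h$ with $\sqrt\varepsilon<h\le2\sqrt\varepsilon$. Let $\Gamma=h\mathbb Z\cap[-R-h,R+h]$.
> 2. For each MEC $C$, define
> $$K_C=\operatorname{conv}\Big\{\Big(\bar r(f),\ \sum_\alpha f_\alpha(r(\alpha)-z)^2\Big):f\in F_C,\ z\in\Gamma\Big\}.$$
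> 3. Define $Q=\{\sum_Cy_Ck_C:y\in Y,\ k_C\in K_C\}$.
> 4. Accept if and only if $Q$ has a point that is componentwise at most $(u,v+\varepsilon)$.

**Theorem IV.5 (Approximation).** Algorithm 1 is an $\varepsilon$-approximation for local variance and can be run in time $(1+R/\sqrt\varepsilon)\cdot\mathrm{poly}$. Under SETH, none of the three variances has an $\varepsilon$-approximation in time $\varepsilon^{-1/2+\zeta}\cdot\mathrm{poly}$ for a constant $\zeta\in(0,\frac12)$, even with $R=1$.

*Proof.* We use the identity $\sum_\alpha f_\alpha(r(\alpha)-z)^2=V(f)+(\bar r(f)-z)^2$.

*Soundness.* Given a point of $Q$, commit to each $C$ with probability $y_C$. Draw a pair $(f,z)$ according to a convex combination representing $k_C$, and realize $f$ by (F2). Then $\mathsf{mp}=\bar r(f)$ and $\mathsf{lv}=V(f)$ almost surely. By the identity, the mean and local variance are at most the coordinates of the point.

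*Completeness.* Take a strategy achieving $(u,v)$. For a run settling in $C$, take $f$ from (F1), and let $z\in\Gamma$ be nearest to $\mathsf{mp}$. Then $(\bar r(f)-z)^2\le\varepsilon$. So $(\mathsf{mp},\mathsf{lv}+\varepsilon)$ lies in the closed convex set $K_C+\mathbb R_{\ge0}^2$. Its conditional expectation, given settling in $C$, lies there too. Averaging over $C$ gives a point of $Q$ below $(u,v+\varepsilon)$.

*Runtime.* The set $Q$ is convex because $Y$ and all $K_C$ are. It is the convex hull of the points built from vertices of these sets, so its vertices have polynomial bit size. To optimize a linear function over $Q$, solve one linear program for each pair $(C,z)$ and then one over $Y$. This takes time $|\Gamma|\cdot\mathrm{poly}$. By the equivalence of optimization and separation for rational polytopes [24], polynomially many such calls decide Step 4. Finally, $|\Gamma|\le3+2R/\sqrt\varepsilon$.

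*Lower bound.* Apply the reduction of Thm. IV.4 to a $k$-CNF formula, now with $\log_2q=\lceil\log_2\nu\rceil$ and $m=\lceil\nu/\log_2q\rceil$. The MDP still has polynomial size, and $L=4(m+3)(16q)^m=2^{\nu+o(\nu)}$. By (3), precision $\varepsilon=\frac12(cL)^{-2}$ decides satisfiability. The assumed algorithm would take time $2^{(1-2\zeta)\nu+o(\nu)}$ for every fixed $k$, contradicting SETH. ∎

*Remark (Dependence on $R$).* Multiplying the rewards by $2cL$ turns the gap in (3) into $4$. With binary rewards, approximation is therefore NP-hard already for $\varepsilon=1$.

## V. Robustness of the Results

### A. Variance as a Penalty

Variance-penalized MDPs [4] maximize the mean minus $\lambda$ times the variance.

**Corollary V.1.** For every fixed rational $\lambda>0$ and each of the three variances, this maximization is NP-hard.

*Proof.* In Lem. IV.2, use $L=8HU(1+1/\lambda)$ and add $x_\alpha/\lambda$ to $y_\alpha$. The bounds $|x_\alpha|\le\frac14\le y_\alpha\le\frac34$ persist. The mean of $p$ minus $\lambda\mathrm{Var}(p)$ is now $-\lambda/2-\lambda\Delta/L^2$. The rest of that proof carries over, since (F1) provides one $f$ that both has mean $\mathsf{mp}$ and bounds $\mathsf{lv}$ and $\mathsf{hv}$ from below. So the optimum is $-\lambda/2$ exactly if the formula is satisfiable. ∎

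### B. Products of Path Costs

Minimizing the product of two positive additive path costs has a fully polynomial approximation scheme [25]. Enumerating the frontier solves it exactly in time $n^{O(\log n)}\cdot\mathrm{poly}$.

**Corollary V.2.** Under ETH, this problem has no exact algorithm with running time $n^{o(\log n)}\cdot\mathrm{poly}$.

*Proof.* Take the acyclic graph of Thm. IV.1, with gap $\gamma\le1$, and put $L=4nU/\gamma$. Give edge $e$ the two positive costs $L\ell_e\pm a_e+b_e/(2L)$. The product of the totals is $L^2+\Delta+B^2/(4L^2)$, and the last term lies in $[0,\gamma/4]$. So the minimum is below $L^2+\gamma/2$ exactly if the formula is satisfiable. ∎

### C. MDPs with One Unknown Probability

In a parametric MDP, one asks for parameter values and a strategy that reach a target with at least a given probability. For a fixed number of parameters, this problem is in NP [26].

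**Corollary V.3.** The problem is NP-hard with one parameter $x$, even if every transition probability is a constant, $x$ or $1-x$.

*Proof.* In $\mathcal M_{\rm stop}$, follow the outcome $X$ by two independent coins $\xi_1,\xi_2\in\{-1,1\}$, each equal to $1$ with probability $x$. Then fail with probability $(1+(X-\xi_1)(X-\xi_2))/5\in[0,1]$, and otherwise reach the target. The total failure probability is $(1+\mathbb E[(X-(2x-1))^2])/5$. Its minimum over $x$ is $(1+\mathrm{Var}[X])/5$. By (3), success probability $7/10$ is attainable exactly if the formula is satisfiable. ∎

## VI. Conclusion

A two-dimensional Pareto frontier can encode a formula in its points of contact with a parabola. As a result, mean-variance optimization is NP-complete in MDPs with mean payoff, and the quasi-polynomial algorithm for risk-averse paths is optimal under ETH.

Two questions remain. One is the best constant in the exponent of $n^{O(\log n)}$. The other is whether the mean-risk problem for perfect matchings is NP-hard; our method would need a polynomial-size matching gadget that selects a box.
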